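\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Sk}{\mathsf{S}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\T}{T_{\leq 10}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
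\DeclareMathOperator{\ch}{ch}

\title{Point counts for moduli spaces of pointed curves in a fixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every prime $p$, the number of $n$-pointed curves of genus $g$ over finite fields of characteristic $p$ is a polynomial in the size of the field if and only if $g=0$ or $3g+2n\leq 24$. Outside this range, it agrees with a given polynomial at only finitely many even powers of $p$. This strengthens a theorem of Payne and Willwacher, which concerns all finite fields at once. The main step is to prove that, outside this range, the Euler characteristics of $\M_{g,n}$ in weights $11$ and $13$ never vanish together.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $N_{g,n}(q)$ for the number of isomorphism classes over $\overline\F_q$ of smooth $n$-pointed curves of genus $g$ that have a model over $\F_q$. For $2g-2+n>0$ this is $\#\M_{g,n}(\F_q)$.

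\begin{thm}\label{thm:main}
Let $p$ be any prime. There is a polynomial $P$ such that $N_{g,n}(q)=P(q)$ for all powers $q$ of $p$ if and only if $g=0$ or $3g+2n\leq 24$.
\end{thm}

\noindent Payne and Willwacher \cite[Theorem~1.1]{PW} obtained the same classification for polynomials that give the count over \emph{all} finite fields, as conjectured by Canning, Larson, Payne and Willwacher \cite{CLPW}. Theorem~\ref{thm:main} says that no characteristic is exceptional. In fact, the count stays far from every polynomial. Let $\tau$ be Ramanujan's function.

\begin{thm}\label{thm:quant}
Suppose $g\geq1$ and $3g+2n\geq25$. Let $P\in\Q[T]$ and $\epsilon>0$.
\begin{enumerate}[label=(\roman*)]
\item For every prime $p$, all but finitely many even powers $q$ of $p$ satisfy
\[
|N_{g,n}(q)-P(q)|>q^{11/2-\epsilon}.
\]
\item If $\tau(p)\neq0$, the same holds for the odd powers of $p$.
\item The primes $p$ with $N_{g,n}(p)=P(p)$ have density zero.
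\end{enumerate}
\end{thm}

\noindent Parts (i) and (ii) are sharp. By the Eichler--Shimura theorem, $N_{1,11}(p^m)$ differs from a polynomial in $p^m$ by $\alpha^m+\beta^m$, where $\alpha,\beta$ are the roots of $T^2-\tau(p)T+p^{11}$. So the exponent $11/2$ cannot be raised. Moreover, if $\tau(p)=0$, then $N_{1,11}$ is polynomial on the odd powers of $p$. Statement (ii) without its hypothesis is therefore \emph{equivalent} to Lehmer's conjecture that $\tau$ never vanishes.

Both theorems come from a nonvanishing result for the Euler characteristics
\[
\chi_k(\M_{g,n}):=\sum_j(-1)^j\dim\gr^W_kH^j_c(\M_{g,n},\Q).
\]

\begin{thm}\label{thm:nonvanishing}
If $g\geq1$ and $3g+2n\geq25$, then $\chi_{11}(\M_{g,n})\neq0$ or $\chi_{13}(\M_{g,n})\neq0$.
\end{thm}

It was observed in \cite[Section~2]{CLPW} that a nonzero Euler characteristic in odd weight rules out polynomiality in each characteristic separately. Theorem~\ref{thm:nonvanishing} was proved there for $n=0$ and for $g+n<150$. The results of \cite{PW} extend it to $g\leq2000$, and to larger $g$ as long as $n/g$ stays away from finitely many \emph{critical slopes}, where the leading term of $\chi_{11}$ vanishes.

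For the infinitely many pairs near those slopes, \cite{PW} uses the Euler characteristic of Hodge type $(15,0)$. An obstruction of this kind need not survive in a given characteristic. For instance, the Fermat quartic surface carries a holomorphic $2$-form, yet it has $1+22q+q^2$ points for every power $q$ of $9$. For $\M_{g,n}$, the weight-$15$ Euler characteristic is a combination of two motivic structures, $\Sk_{16}$ and $\LL^2\Sk_{12}$ \cite{CLPW2}. These could cancel at a prime $p$ where the normalized cusp form of weight $16$ has coefficient $p^2\tau(p)$, and we know no way to exclude such primes. No such cancellation is possible in weights $11$ and $13$.

\medskip

We keep the idea of \cite{PW} of playing two Euler characteristics against each other, with $\chi_{13}$ as the second one. The proof has two steps. In Section~\ref{sec:gf} we derive a closed generating function for $\chi_{13}(\M_{g,n})$, starting from the computation of $H^{13}(\Mb_{g,n})$ in \cite{CLPW}. In Sections~\ref{sec:analytic} and~\ref{sec:aux} we show that, for $g>2000$ and bounded $L\approx\log(1+n/g)$, the suitably normalized Euler characteristics $\chi_{11}$ and $\chi_{13}$ are approximately
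\[
\re\gamma\qquad\mbox{and}\qquad\re\bigl((L+\pi i)\gamma\bigr)
\]
for one and the same nonzero complex number $\gamma$. Since $L+\pi i$ is not real, these cannot both be small, and there is no need to locate the critical slopes. For $g\leq2000$, and for $\log(1+n/g)\geq32$, we quote the computer-assisted results of \cite{CLPW,PW}. The new estimates need no more than a pocket calculator.

We do not prove that $\chi_{11}$ alone is nonzero for all $g>2000$; that question remains open. The classification can nevertheless be restated as follows.

\begin{cor}\label{cor:equiv}
Let $2g-2+n>0$ and let $p$ be a prime. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $g=0$ or $3g+2n\leq24$;
\item $\chi_{11}(\M_{g,n})=\chi_{13}(\M_{g,n})=0$;
\item $N_{g,n}$ agrees with some polynomial at infinitely many even powers of $p$;
\item $N_{g,n}$ agrees with some polynomial on a set of primes of positive upper density.
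\end{enumerate}
\end{cor}

\section{Point counts and odd weights}\label{sec:pointcounts}

Let $\LL=H^2(\mathbb P^1)$ and $\Sk_{12}=H^{11}(\Mb_{1,11})$. Frobenius at $p$ acts on $\Sk_{12}$ with eigenvalues $\alpha,\beta$. We use the following facts about $H^k(\Mb_{g,n})$.
\begin{itemize}
\item It vanishes for odd $k\leq9$ \cite{AC,BFP}.
\item For $k=2$ it is a sum of copies of $\LL$ \cite{AC}.
\item For $k=11$ it is a sum of copies of $\Sk_{12}$ \cite{CLP}.
\item For $k=13$ it is a sum of copies of $\LL\Sk_{12}$ \cite[Theorem~1.7]{CLPW}.
\end{itemize}
By the weight spectral sequence, the parts of weights $11$ and $13$ of the virtual Galois representation $\sum_j(-1)^jH_c^j(\M_{g,n},\Q_\ell)$ are therefore
\begin{equation}\label{eq:oddparts}
\tfrac12\chi_{11}(\M_{g,n})\,\Sk_{12}
\qquad\mbox{and}\qquad
\tfrac12\chi_{13}(\M_{g,n})\,\LL\Sk_{12}.
\end{equation}
The boundary of $\Mb_{g,n}$ has normal crossings relative to $\Z$. So for every $p\neq\ell$, the trace of the $m$th power of Frobenius on this virtual representation is $N_{g,n}(p^m)$. The eigenvalues on the part of weight $k$ are algebraic integers of absolute value $p^{k/2}$; see \cite[Section~2]{CLPW}.

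We also need a well-known consequence of the subspace theorem, which goes back to Evertse and to van der Poorten and Schlickewei; see \cite[Theorem~6]{FH}. Let $G_j=\sum_\nu c_\nu\omega_\nu^j$ be a finite sum in which the $c_\nu$ are nonzero algebraic numbers and the $\omega_\nu$ are nonzero algebraic integers. Assume that no ratio $\omega_\nu/\omega_{\nu'}$ with $\nu\ne\nu'$ is a root of unity, and that $\max|\omega_\nu|>1$. Then, for each $\epsilon>0$,
\begin{equation}\label{eq:growth}
|G_j|\geq(\max|\omega_\nu|)^{j(1-\epsilon)}\qquad\text{for all large }j.
\end{equation}

\begin{proof}[\normalfont\bfseries Proof that Theorem~\ref{thm:quant} follows from Theorem~\ref{thm:nonvanishing}]
Fix $k\in\{11,13\}$ with $\chi_k=\chi_k(\M_{g,n})\neq0$.

We first note that $\alpha^m+\beta^m\neq0$ whenever $m$ is even or $\tau(p)\neq0$. If $\alpha^m+\beta^m=0$, then $\alpha/\beta$ is a root of unity, so $\tau(p)^2/p^{11}=2+\alpha/\beta+\beta/\alpha$ is an integer between $0$ and $4$. A nonzero value would force $p\in\{2,3\}$ and $|\tau(p)|=p^6$, whereas $\tau(2)=-24$ and $\tau(3)=252$. Hence $\tau(p)=0$, so $\beta=-\alpha$ and $m$ is odd.

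Now write $N_{g,n}(p^m)-P(p^m)=\sum_\omega c_\omega\omega^m$, where $\omega$ runs over finitely many Frobenius eigenvalues and powers of $p$. By \eqref{eq:oddparts}, the terms with $|\omega|=p^{k/2}$ add up to
\begin{equation}\label{eq:oddsum}
\tfrac12\chi_k\,p^{m(k-11)/2}(\alpha^m+\beta^m).
\end{equation}
Choose an even $M$ that is divisible by the order of every root of unity among the ratios of the $\omega$. Restrict to a progression $m=Mj+m_0$, and collect the terms with equal $\omega^M$. No ratio of two distinct numbers $\omega^M$ is a root of unity. If $m_0$ is even or $\tau(p)\neq0$, then \eqref{eq:oddsum} is nonzero on the progression, so a term with $|\omega|=p^{k/2}$ survives. Thus \eqref{eq:growth} proves (i) and (ii).

For (iii) we follow Serre's method \cite{Serre}. Let the Galois group act on the direct sum of $\LL$, $\Sk_{12}$ and all $\gr^W_jH^*_c(\M_{g,n},\Q_\ell)$. Let $\mathcal G$ be the image and $\mathbf G$ its Zariski closure over $\overline\Q_\ell$. The character of $\sum(-1)^jH^j_c-P(\LL)$ is a regular class function $f=\sum_jf_j$ on $\mathbf G$, where $f_j$ is the part of weight $j$.

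The group $\mathbf G$ contains the cocharacter that acts by $t^j$ in weight $j$. Indeed, the closed subgroup generated by the semisimple part of a Frobenius element is defined by the multiplicative relations among its eigenvalues. Taking absolute values shows that the cocharacter satisfies each such relation.

Suppose $f$ vanishes on a connected component of $\mathbf G$. Translating by the cocharacter shows that $f_k$ vanishes there too. By \eqref{eq:oddparts}, so does the trace on $\Sk_{12}$. But the Galois image in $\mathrm{GL}(\Sk_{12})$ is Zariski dense \cite{SD}, so every component of $\mathbf G$ surjects onto $\mathrm{GL}_2$. This is a contradiction.

Every nonempty open subset of the $\ell$-adic Lie group $\mathcal G$ contains a Zariski dense subset of some component. Hence the zero set of the analytic function $f$ on $\mathcal G$ has empty interior, and so has Haar measure zero. It is closed, and Chebotarev's theorem gives (iii).
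\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:equiv}]
In the unstable cases, $N_{g,n}(q)$ is $1$ or $q$. In the other cases with $g=0$ or $3g+2n\leq24$, the cohomology is of Tate type \cite[Theorem~1.5]{CLPW}. The count is then polynomial and the odd weights vanish. A polynomial with rational values at infinitely many integers has rational coefficients, so Theorems~\ref{thm:quant} and~\ref{thm:nonvanishing} give all the converse implications.
\end{proof}

\section{Generating functions for \texorpdfstring{$\chi_{11}$ and $\chi_{13}$}{chi11 and chi13}}\label{sec:gf}

\subsection{Characters of stable curves}
Let $p_k$, $h_k$ and $e_k$ be the power sum, complete and elementary symmetric functions, and put $\partial_k=\partial/\partial p_k$. We work in $\Q[u^{\pm1},p_1,p_2,\dots]$, completed for the grading with $\deg u=2$ and $\deg p_k=k$. The Adams operation $\psi_k$ sends $p_j$ to $p_{jk}$, and raises $u$ and the auxiliary variables $x,w,t$ to the $k$th power. Put $\Exp f=\exp\sum_k\psi_k(f)/k$, and
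\[
\E=\Exp p_1=\sum_nh_n,\qquad \E_\ell=\psi_\ell\E,\qquad
\phi=\Exp((1-w)p_1)=\sum_j(-w)^je_j\E.
\]
As in \cite{PW}, $\T$ adds up the coefficients of $w^0,\dots,w^{10}$. Note that
\begin{equation}\label{eq:telescoping}
\T((1-w)f)=[w^{10}]f.
\end{equation}
Let $f_k=\sum u^{g-1}\ch H^k(\Mb_{g,n})$ for $k=0,2$, summed over stable pairs $(g,n)$. For $k=11,13$, let $f_k$ be half of this sum.

\begin{lem}\label{lem:characters}
We have
\begin{align*}
uf_0&=\frac{\E}{1-u}-1-h_1-h_2-u,\\
uf_2&=\frac{\E^2}{2(1-u)^2}+\frac{\E_2}{2(1-u^2)}+\Bigl(\frac{u^3}{1-u}-1\Bigr)\E-(uh_1+h_2)\E-u,\\
f_{11}&=\T\,\phi-1,\\
f_{13}&=\frac{e_{10}\E^2}{1-u}-e_{10}(1+h_1+h_2)\E+(h_1e_{11}-e_{12})\E.
\end{align*}
\end{lem}

\begin{proof}
The first formula is clear.

The first two terms of the second formula form the character of the set of unordered splittings $\{(h,S),(g-h,S^c)\}$ of the genus and the markings. For stable $(g,n)$, these splittings index the separating boundary classes, the class $\kappa_1$ and the $n$ cotangent line classes. By \cite[Theorem~2.2]{AC}, these classes and $\delta_{\mathrm{irr}}$ form a basis of $H^2$ for $g\geq3$. For $g=2$ one omits $\kappa_1$, and for $g=1$ one also omits the cotangent line classes. For $g=0$, the group $H^2$ is the quotient of the free vector space on the boundary divisors by $H^1(\M_{0,n})$, which has character $h_2h_{n-2}-h_1h_{n-1}$. So we must add $u\E/(1-u)$ and subtract $(1+u+u^2+uh_1+h_2)\E$. The only unstable term in the result is $u$.

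Let $U=\Q^n/\Q$ be the standard representation of $\bbS_n$. By \cite{CLP}, $H^{11}(\Mb_{g,n})$ is $\bigwedge^{10}U\otimes\Sk_{12}$ for $g=1$, and zero otherwise. Since $\bigwedge^{10}U=\sum_{j\leq10}(-1)^j\bigwedge^j\Q^n$, this gives $f_{11}$.

For $g\geq2$, \cite[Theorem~1.7]{CLPW} says that
\[
H^{13}(\Mb_{g,n})\cong\bigoplus_{A\subset\{1,\dots,n\}}{\textstyle\bigwedge^{10}}\Q^A\otimes\LL\Sk_{12}.
\]
This contributes $e_{10}\E^2$ in each genus $g\geq2$.

For $g=1$, strata with only rational components have no odd weights, so we may compute the weight-$13$ Euler characteristic on the locus of curves with rational tails. This locus fibres over $\M_{1,1}$. The fibre over $E$ is the Fulton--MacPherson space $E[n]/E$ \cite{FM}, obtained from $E^n/E$ by blowing up the diagonals indexed by subsets $S$ with $|S|\geq3$. Put $V=H^1(E)$. There are no cusp forms of weight $14$ or of weight less than $12$. So, by Eichler--Shimura, the multiplicity of $\LL\Sk_{12}$ is that of $\mathrm{Sym}^{10}V$ in $H^{12}(E[n]/E)$. By the blow-up formula, the summands of this group that can contain $\mathrm{Sym}^{10}V$ are
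\[
{\textstyle\bigwedge^{12}}(V\otimes U)\qquad\mbox{and}\qquad{\textstyle\bigwedge^{10}}(V\otimes\Q^{S^c})\otimes\LL\quad(|S|\geq3).
\]
The latter contribute $e_{10}\E(\E-1-h_1-h_2)$. The former contributes the Schur functor
\[
S_{(2,1^{10})}U={\textstyle\bigwedge^{11}}U\otimes U-{\textstyle\bigwedge^{12}}U={\textstyle\bigwedge^{11}}U\otimes\Q^n-{\textstyle\bigwedge^{12}}\Q^n,
\]
whose generating series is $(h_1e_{11}-e_{12})\E$.
\end{proof}

\subsection{Averages}
Let $\mathbf e$ be the sum of $u^{g-1}x^k\chi_k^{\bbS_n}(\M_{g,n})$ over all $k$ and all stable $(g,n)$, where $\chi_k^{\bbS_n}$ is the equivariant version of $\chi_k$. Let $\overline{\mathbf e}$ be the same sum for $\Mb_{g,n}$. The Getzler--Kapranov formula \cite[Theorem~8.13]{GK}, applied to the stratification by topological type as in \cite[Section~2]{BCPS}, reads
\begin{equation}\label{eq:GK}
\Exp\mathbf e=e^{-\boldsymbol\Delta}\Exp\overline{\mathbf e},
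\qquad
\boldsymbol\Delta=\sum_{k\geq1}u^k\Bigl(\frac k2\partial_k^2+\partial_{2k}\Bigr).
\end{equation}
Define
\[
\av f:=\frac{e^{-\boldsymbol\Delta}(f\Exp f_0)}{e^{-\boldsymbol\Delta}\Exp f_0}
\qquad\mbox{and}\qquad
\cov(f,f'):=\av{ff'}-\av f\av{f'}.
\]
The odd part of $\overline{\mathbf e}$ begins with $-2x^{11}f_{11}-2x^{13}f_{13}$. We take the plethystic logarithm of \eqref{eq:GK}. The operations $\psi_k$ with $k\geq2$ do not affect odd powers of $x$ below $x^{33}$, so
\begin{equation}\label{eq:averages}
\tfrac12[x^{11}]\mathbf e=-\av{f_{11}}
\qquad\mbox{and}\qquad
\tfrac12[x^{13}]\mathbf e=-\av{f_{13}}-\cov(f_2,f_{11}).
\end{equation}

Let $\mu$ be the M\"obius function, and put
\[
\lambda_\ell=\ell u^\ell(1-u^\ell),\qquad Y_\ell=\frac1\ell\sum_{d\mid\ell}\mu(\ell/d)\frac{1+p_d}{u^d}.
\]
The product formula in the next lemma is due to Songhafouo Tsopm\'en\'e and Turchin \cite{STT}; see also \cite[Section~4]{PW2}. We include a proof because we also need the recursion.

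\begin{lem}\label{lem:recursion}
For every $f$ and every $\ell\geq1$,
\begin{equation}\label{eq:recursion}
\av{\E_\ell f}=\lambda_\ell\Bigl(Y_\ell\av f-\frac1\ell\sum_{d\mid\ell}\mu(\ell/d)\,d\,\av{\partial_df}\Bigr).
\end{equation}
For nonnegative integers $X_\ell$, almost all zero,
\begin{equation}\label{eq:product}
\Bigl\langle\prod_\ell\E_\ell^{X_\ell}\Bigr\rangle=\prod_\ell\lambda_\ell^{X_\ell}\,Y_\ell(Y_\ell-1)\cdots(Y_\ell-X_\ell+1).
\end{equation}
\end{lem}

\begin{proof}
Let $\epsilon_k$ be $1$ for even $k$ and $0$ for odd $k$. Then
\[
p_ke^{-\boldsymbol\Delta}=e^{-\boldsymbol\Delta}\bigl(p_k+ku^k\partial_k+\epsilon_ku^{k/2}\bigr).
\]
Also, $k\partial_k\E_d$ is $d\E_d$ if $d\mid k$, and zero otherwise. Hence
\[
k\partial_k\log\Exp f_0=\sum_{d\mid k}\frac{\E_d}{u^d(1-u^d)}-\frac{1+p_k}{u^k}-\epsilon_ku^{-k/2}.
\]
Applying the first identity to $f\Exp f_0$ gives
\[
\frac{1+p_k}{u^k}\av f-k\av{\partial_kf}=\sum_{d\mid k}\frac{\av{\E_df}}{u^d(1-u^d)}.
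\]
M\"obius inversion yields \eqref{eq:recursion}. For $f=\prod\E_\ell^{X_\ell}$ it says that $\av{\E_\ell f}=\lambda_\ell(Y_\ell-X_\ell)\av f$, and \eqref{eq:product} follows by induction.
\end{proof}

\subsection{The formula in weight 13}
Put
\[
\xi=1+p_1,\qquad F_j=\av{h_j\phi},\qquad C_j=\cov(h_j,\phi).
\]
By \eqref{eq:averages}, we recover the formula of \cite[Theorem~7.1]{PW11}:
\begin{equation}\label{eq:gf11}
\frac12\sum_{g,n}u^{g-1}\chi_{11}^{\bbS_n}(\M_{g,n})=1-\T F_0.
\end{equation}

\begin{prop}\label{prop:gf13}
We have
\begin{equation}\label{eq:gf13}
\begin{aligned}
\frac12\sum_{g,n}u^{g-1}\chi_{13}^{\bbS_n}(\M_{g,n})
={}&(1-u)\,\T\Bigl(\frac\xi uC_2+(\xi-1)C_1\Bigr)\\
&+[w^{10}]\bigl((u+u^3)F_0+(1-u+u^2)F_1+uF_2\bigr)\\
&+[w^{11}]F_1+[w^{12}]F_0.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Write $X=1-w$. We have $\partial_1\phi=X\phi$, $2\partial_2\phi=(1-w^2)\phi$ and $\partial_1(uh_1+h_2)=u+h_1$. So \eqref{eq:recursion} gives
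\begin{align*}
\cov(\E,\phi)&=-u(1-u)XF_0,\\
\cov(\E^2,\phi)&=(1-u)^2\bigl(-2u\xi X+u^2X(X+1)\bigr)F_0,\\
\cov(\E_2,\phi)&=-u^2(1-u^2)wXF_0,\\
\cov((uh_1+h_2)\E,\phi)&=(1-u)\bigl(\xi C_2+u(\xi-1)C_1-uX(uF_1+F_2)\bigr).
\end{align*}
By Lemma~\ref{lem:characters}, it follows that
\[
\cov(f_2,\phi)=X\bigl((1-\xi-uw-u^3)F_0+(1-u)(uF_1+F_2)\bigr)-(1-u)\Bigl(\frac\xi uC_2+(\xi-1)C_1\Bigr).
\]
Next, $e_j\E=(-1)^j[w^j]\phi$ and $\av{\E\phi}=(1-u)(\xi-uX)F_0$. Hence
\[
\av{f_{13}}=[w^{10}]\bigl((\xi-uX-1)F_0-F_1-F_2\bigr)-[w^{11}]F_1-[w^{12}]F_0.
\]
Substitute these expressions into \eqref{eq:averages}, and use \eqref{eq:telescoping}.
\end{proof}

\begin{rem}
The following check plays no role in the proofs. There are nine pairs with $g\geq1$ and $3g+2n\in\{26,27\}$. For eight of them, \eqref{eq:gf13} returns the Euler characteristic of the group computed in \cite[Theorem~1.2]{CLPW2}. For $(3,9)$ it gives $34$. This is the value for $Z_{3,9}=V_{1^9}\oplus V_{21^7}^{\oplus2}$, in line with the entries $Z_{5,6}$ and $Z_{7,3}$ of that theorem. The arXiv version lists only the first summand, which appears to be a misprint.
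\end{rem}

\subsection{Forgetting the symmetric group}
From now on we set $p_1=-z$ and $p_d=0$ for $d\geq2$. Thus $\xi=1-z$, and $\chi_k(\M_{g,n})$ is $(-1)^nn!$ times the coefficient of $u^{g-1}z^n$ in the equivariant series. Put $v=u/\xi=Y_1^{-1}$. For $\ell\geq2$ put
\[
\Delta_\ell:=\ell u^\ell Y_\ell=1+\sum_{d\mid\ell,\ 1<d<\ell}\mu(\ell/d)u^{\ell-d}+\mu(\ell)u^{\ell-1}\xi.
\]
In terms of Bernoulli polynomials and numbers,
\[
Y(Y-1)\cdots(Y-X+1)=Y^X\exp\sum_{r\geq1}d_r(X)Y^{-r},
\qquad d_r(X):=-\frac{B_{r+1}(X)-B_{r+1}}{r(r+1)}.
\]
With this rewriting, each coefficient on either side of \eqref{eq:product} is a polynomial in finitely many $X_\ell$. The identity therefore holds for arbitrary $X_\ell$. For $a\in\Z[w,t]$ we have $\Exp(ap_1)=\prod\E_\ell^{X_\ell}$, with $X_\ell=\frac1\ell\sum_{d\mid\ell}\mu(\ell/d)\psi_d(a)$. Hence
\[
\av{\Exp(ap_1)}=\xi^a\exp\sum_{k\geq1}D_k(a)v^k,\qquad D_k(a):=d_k(a)+\Lambda_k(a),
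\]
where, after substituting $u=v\xi$,
\begin{equation}\label{eq:Lambda}
\sum_{k\geq1}\Lambda_k(a)v^k=a\log(1-u)+\sum_{\ell\geq2}\Bigl(X_\ell\log\bigl((1-u^\ell)\Delta_\ell\bigr)+\sum_{r\geq1}d_r(X_\ell)\Bigl(\frac{\ell u^\ell}{\Delta_\ell}\Bigr)^r\Bigr).
\end{equation}
Each $D_k(a)$ lies in $\Q[w,t,\xi]$ and has degree at most $2k$ in $\xi$.

Only two series are needed below. Put $y=w-t$, $D^+_k=D_k(1-w+t)$ and $D^\times_k=D_k(1-w)+D_k(t)$. For $*\in\{+,\times\}$ define
\[
\sum_kA^*_kv^k:=\exp\sum_kD^*_kv^k.
\]
Since $\Exp(tp_1)=\sum h_jt^j$, we have
\begin{equation}\label{eq:FC}
\sum_jF_jt^j=\xi^{1-y}\sum_kA^+_kv^k
\qquad\mbox{and}\qquad
\sum_jC_jt^j=\xi^{1-y}\sum_k(A^+_k-A^\times_k)v^k.
\end{equation}
Finally, $D_1(a)=\frac12a(1-a)-a\xi-X_2\xi^2$, so
\begin{equation}\label{eq:D1}
\begin{aligned}
D_1^\times&=(1-w)\Bigl(\frac w2(1-\xi^2)-\xi\Bigr)+\frac{t-t^2}2(1+\xi^2)-t\xi,\\
D_1^+&=D_1^\times-(1-w)t.
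\end{aligned}
\end{equation}

\section{Analytic proof of nonvanishing for \texorpdfstring{$g>2000$}{g > 2000}}\label{sec:analytic}

\subsection{Leading terms and proof of Theorem~\ref{thm:nonvanishing}}
Put
\[
L=\sum_{j=0}^{n-1}\frac1{g-2+j},\qquad\zeta=L+2\pi i,\qquad
G=\sum_{j=0}^{10}\frac{\zeta^j-L^j}{j!},\qquad\Theta=\frac{|\zeta|^{10}}{10!}.
\]
Note that $\Theta>26$. Normalize the Euler characteristics by
\[
\widehat\chi_{11}=\frac{(-1)^n(2\pi)^g\,\chi_{11}(\M_{g,n})}{4(g-2)(g+n-3)!}
\qquad\mbox{and}\qquad
\widehat\chi_{13}=\frac{(-1)^n(2\pi)^{g+1}\,\chi_{13}(\M_{g,n})}{4(g-1)(g-2)(g+n-3)!}.
\]

\begin{prop}\label{prop:approx}
If $g>2000$ and $L\leq33$, there is a complex number $\gamma$ such that
\begin{align}
|\gamma-G|&\leq0.09\,\Theta,\label{eq:gamma}\\
\bigl|\widehat\chi_{11}+\re(i^g\gamma)\bigr|&\leq10^{-5},\label{eq:approx11}\\
\bigl|\widehat\chi_{13}+2\pi\re\bigl(i^g(L+\pi i)\gamma\bigr)\bigr|&\leq0.7\,|G|+4.35\,\Theta.\label{eq:approx13}
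\end{align}
\end{prop}

\begin{prop}\label{prop:G}
If $0\leq L\leq33$, then $|G|\geq0.4\,\Theta$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
We quote three results.
\begin{itemize}
\item $\chi_{11}(\M_{g,n})\neq0$ if $1\leq g\leq2000$, $3g+2n\geq25$ and $(g,n)\neq(12,0),(8,1)$ \cite[Theorem~4.1]{PW}.
\item $\chi_{13}(\M_{12})=-6$ and $\chi_{13}(\M_{8,1})=-2$ \cite[Corollary~1.8]{CLPW}.
\item $\chi_{11}(\M_{g,n})\neq0$ if $g\geq2000$ and $\log(1+n/g)\geq32$. Indeed, in this range the leading term exceeds $1/5$ in absolute value by \cite[Section~5.5.2]{PW}, and the error is at most $1/30$ by \cite[Propositions~5.2 and~5.4]{PW}.
\end{itemize}
We may thus assume $g>2000$ and $\log(1+n/g)<32$. Then $L\leq\log(1+n/(g-3))<33$.

Suppose both Euler characteristics vanish, and put $\gamma'=i^g\gamma$. By \eqref{eq:approx11}, $|\re\gamma'|\leq10^{-5}$. Since $\re((L+\pi i)\gamma')=L\re\gamma'-\pi\im\gamma'$, inequality \eqref{eq:approx13} then gives
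\[
2\pi^2|\gamma|\leq0.7\,|G|+4.4\,\Theta.
\]
Together with \eqref{eq:gamma}, this implies $19|G|\leq6.2\,\Theta$, contradicting Proposition~\ref{prop:G}.
\end{proof}

\subsection{Auxiliary estimates}\label{sec:statements}
We state three lemmas, which are proved in Section~\ref{sec:aux} along with Proposition~\ref{prop:G}. Throughout, $K=g-1\geq2000$ and $L\leq33$. We treat $w$, $t$ and $\xi$ as independent variables. For a series $f$ in these variables, $\|f\|$ is the sum of the absolute values of its coefficients. This norm is submultiplicative. Real parts are taken coefficientwise. Put
\[
\sfs_k=\frac{(k-1)!}{(2\pi)^{k+1}},\qquad I^+=e^{2\pi i(w-t)}-1,\qquad I^\times=(e^{2\pi iw}-1)+(e^{-2\pi it}-1).
\]
For $k\geq K-2$ we have
\begin{equation}\label{eq:delta}
\frac{\sfs_{k-1}}{\sfs_k}=\frac{2\pi}{k-1}\leq\delta:=0.00315,
\end{equation}
and the same bound holds for $k=K-3$.

\begin{lem}\label{lem:expansion}
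For $K-3\leq k\leq K+1$ and $*\in\{+,\times\}$, there are polynomials $Q_k^*\in\C[w,t,\xi]$, of degree at most $1000$ in $\xi$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\|A^*_k/\sfs_k-2\re(i^{k+1}I^*Q^*_k)\|\leq e^{-210}$;
\item $\|Q^*_k-1+\frac{2\pi i}{k-1}D^*_1\|\leq0.0015$;
\item $\|Q^*_{K+1}-Q^*_K\|\leq1.5\cdot10^{-5}$;
\item $Q^+_k-Q^\times_k$ is divisible by $t$.
\end{enumerate}
\end{lem}

To extract the coefficient of $z^n$, we use the binomial theorem in the form
\begin{equation}\label{eq:extract}
[u^Kz^n]\,\xi^{1-y+m}v^K=\binom{K+n-2}{n}e^{Ly}V_m,
\qquad
V_m:=\prod_{j=K-1}^{K+n-2}\Bigl(1+\frac{y-m}j\Bigr)e^{-y/j}.
\end{equation}
Let $c_m$ be the constant term of $V_m$. Let $\V$ and $\V_0$ be the maps, linear over series in $w$ and $t$, that send $\xi^m$ to $V_m$ and to $c_m$, respectively.

\begin{lem}\label{lem:V}
We have $c_0=1$. For $0\leq m\leq K-1$ we have $0\leq c_m\leq1$ and $\|V_m-c_m\|\leq0.0011$. For $0\leq m\leq2K+2$ we have $\|V_m\|\leq1.01e^{4L}$.
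\end{lem}

Finally, put $r=|\zeta|$, so that $2\pi\leq r\leq33.6$, and put
\[
\nu_j=\frac{r^j+L^j}{j!},\qquad S=\sum_{j=0}^{10}\nu_j.
\]

\begin{lem}\label{lem:S}
We have $rS\leq156\,\Theta$. In particular, $2\pi S\leq156\,\Theta$ and $S\leq25\,\Theta$.
\end{lem}

\subsection{Proof of Proposition~\ref{prop:approx}}
Let $W(x)=e^{\zeta x}-e^{Lx}=\sum W_jx^j$. Then $\T W(w)=G$, and
\[
W_0=0,\qquad W_1=2\pi i,\qquad W_2=2\pi i(L+\pi i),\qquad|W_2|\leq\min\{2\pi r,209\}.
\]
The argument rests on the two identities
\begin{equation}\label{eq:key}
e^{Ly}I^+=W(w-t)\qquad\mbox{and}\qquad e^{Ly}(I^+-I^\times)=W(w)W(-t).
\end{equation}
We will repeatedly use the bound
\begin{equation}\label{eq:Wbound}
\bigl|[w^jt^l]W(w-t)\bigr|\leq\nu_jr^l/l!.
\end{equation}
By \eqref{eq:D1}, $\|D_1^*\|\leq8$, $\|D_1^+-D_1^\times\|=2$ and $\|[t]D_1^\times\|=2$. Lemma~\ref{lem:expansion}(b) and Lemma~\ref{lem:V} therefore give, for $0\leq m\leq3$,
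\begin{equation}\label{eq:Qbounds}
\|Q^*_k-1\|\leq0.0267,\quad
\|\V(\xi^mQ^*_k)-c_m\|\leq0.028,\quad
\|\V(\xi^m(Q^+_k-Q^\times_k))\|\leq0.0094.
\end{equation}
If moreover $2k+m\leq2K+2$, then Lemma~\ref{lem:expansion}(a) and the last bound of Lemma~\ref{lem:V} give
\begin{equation}\label{eq:replace}
\Bigl\|\frac{e^{Ly}\V(\xi^mA^*_k)}{2\sfs_k}-\re\bigl(i^{k+1}e^{Ly}I^*\V(\xi^mQ^*_k)\bigr)\Bigr\|\leq\frac{1.01}2e^{6L-210}<5\cdot10^{-6}.
\end{equation}

\subsubsection{Weight 11}
Define
\[
\gamma:=\T\bigl(W(w)\,\V(Q^+_K)|_{t=0}\bigr).
\]
Since $n!\binom{K+n-2}n\sfs_K=(g-2)(g+n-3)!/(2\pi)^g$, the bound \eqref{eq:approx11} follows from \eqref{eq:gf11}, \eqref{eq:FC}, \eqref{eq:extract} and \eqref{eq:replace}.

By \eqref{eq:D1}, we may write $\V(Q^+_K)|_{t=0}=1+(1-w)q_1+q_2$, where
\[
q_1=-\frac{2\pi i}{K-1}\V_0\Bigl(\frac w2(1-\xi^2)-\xi\Bigr).
\]
Here $\|q_1\|\leq2\delta$ and $\|q_2\|\leq0.0015+0.0011\cdot1.0267<0.0027$. The polynomial $q_1$ has degree at most one, and $\nu_9,\nu_{10}\leq3.2\,\Theta$. So \eqref{eq:telescoping} yields
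\[
|\gamma-G|\leq2\delta\cdot3.2\,\Theta+0.0027\,S\leq0.09\,\Theta,
\]
which is \eqref{eq:gamma}.

\subsubsection{Weight 13: the main term}
We expand the right side of \eqref{eq:gf13} into monomials in $u$ and $\xi$, and apply \eqref{eq:FC}. A factor $u^a\xi^b$ replaces $A^*_K$ by $\xi^mA^*_k$, with $k=K-a$ and $m=a+b$. In every case $0\leq m\leq3$ and $2k+m\leq2K+2$, so \eqref{eq:replace} applies. In $\widehat\chi_{13}$, such a term carries the weight $\sfs_k/\sfs_{K+1}\leq\delta^{K+1-k}$. The errors from \eqref{eq:replace} thus add up to less than $2\cdot10^{-5}$.

Up to these errors, and by \eqref{eq:key}, a term involving $C_l$ contributes its weight times $\pm\re(i^{k+1}\Gamma_l(k,m))$, where
\[
\Gamma_l(k,m):=\T[t^l]\Bigl(W(w)W(-t)\,\V(\xi^mQ^\times_k)+W(w-t)\,\V\bigl(\xi^m(Q^+_k-Q^\times_k)\bigr)\Bigr).
\]
The second summand contains a factor divisible by $t$. By \eqref{eq:Wbound} and \eqref{eq:Qbounds}, for $l=1,2$ its contribution is at most
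\begin{equation}\label{eq:second}
0.0094\,rS\leq1.47\,\Theta.
\end{equation}

The main term is $\T(\xi C_2/u)$. It has weight $1$ and contributes $\re(i^{K+2}\Gamma_2(K+1,0))$. The first summand of $\Gamma_2(K+1,0)$ equals
\[
W_2\,\T\bigl(W(w)\V(Q^\times_{K+1})|_{t=0}\bigr)-W_1\,\T\bigl(W(w)\,[t]\V(Q^\times_{K+1})\bigr).
\]
By Lemma~\ref{lem:expansion}(c) and (d), the first of these two terms differs from $W_2\gamma$ by at most
\[
2\pi rS\cdot1.0011\cdot1.5\cdot10^{-5}\leq0.02\,\Theta.
\]
For the other term, we have
\[
\|[t]\V(Q^\times_{K+1})\|\leq2\delta+0.0015+0.0011\cdot1.0267<0.009,
\]
so it is at most $0.009\cdot2\pi S\leq1.41\,\Theta$. Adding \eqref{eq:second}, we obtain
\begin{equation}\label{eq:err1}
|\Gamma_2(K+1,0)-W_2\gamma|\leq2.9\,\Theta.
\end{equation}
Note that $i^{K+2}W_2=-2\pi i^g(L+\pi i)$.

\subsubsection{Weight 13: the remaining terms}
By \eqref{eq:Qbounds} and \eqref{eq:second},
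\[
|\Gamma_l(k,m)|\leq|W_l|(|G|+0.028\,S)+1.47\,\Theta.
\]
Thus $|\Gamma_1|\leq6.3|G|+6\Theta$ and $|\Gamma_2|\leq209|G|+29\Theta$. The other terms in the first line of \eqref{eq:gf13} are $-\xi C_2$ and $(1-u)(\xi-1)C_1$. They contribute at most
\begin{equation}\label{eq:err2}
\delta(209|G|+29\Theta)+2\delta(1+\delta)(6.3|G|+6\Theta)\leq0.7\,|G|+0.13\,\Theta.
\end{equation}

A term $[w^j]F_l$ contributes at most its weight times
\[
\bigl|[w^jt^l]\,W(w-t)\V(\xi^mQ^+_k)\bigr|\leq1.028\,\frac{r^l}{l!}\max_{j'\leq j}\nu_{j'}.
\]
We have $\nu_{11}\leq2r\Theta/11$ and $\nu_{12}\leq2r^2\Theta/132$. With Lemma~\ref{lem:S}, this bounds $(r^l/l!)\max_{j'\leq j}\nu_{j'}$ as follows:
\[
\begin{array}{c|cccc}
(j,l)&(10,0),\ (12,0)&(10,1)&(11,1)&(10,2)\\\hline
\text{bound}&25\,\Theta&156\,\Theta&206\,\Theta&2621\,\Theta
\end{array}
\]
The last two lines of \eqref{eq:gf13} therefore contribute at most
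\begin{equation}\label{eq:err3}
1.028\,\Theta\bigl(\delta(156+206+25)+\delta^2(25+156+2621)+156\,\delta^3+25\,\delta^4\bigr)\leq1.29\,\Theta.
\end{equation}
Adding \eqref{eq:err1}, \eqref{eq:err2}, \eqref{eq:err3} and $2\cdot10^{-5}$ proves \eqref{eq:approx13}.\hfill\qed

\section{Proofs of the auxiliary estimates}\label{sec:aux}

\subsection{Bernoulli polynomials}
\begin{lem}\label{lem:bernoulli}
Let $X$ be a real polynomial with $\|X\|\leq2$ or $\|1-X\|\leq2$. For $k\geq1$,
\[
\|d_k(X)\|\leq6.4\,(k-1)!,\qquad\|d_k(X)\|\leq4e^{4\pi}\sfs_k,
\]
and
\[
\bigl\|d_k(X)/\sfs_k-2\re\bigl(i^{k+1}(e^{-2\pi iX}-1)\bigr)\bigr\|\leq4e^{8\pi}2^{-k}.
\]
\end{lem}

\begin{proof}
We have $d_k(1-X)=(-1)^{k+1}d_k(X)$, and the real part in the last bound has the same symmetry. So we may assume $\|X\|\leq2$. Put $b_m=B_m/m!$ for $m\geq0$ and $b_m=0$ for $m<0$. Then
\[
d_k(X)=-(k-1)!\sum_{j\geq1}b_{k+1-j}X^j/j!.
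\]
For every integer $m$ we have
\[
|b_m|\leq1,\qquad|b_m|\leq4(2\pi)^{-m},\qquad|b_m+2\re(2\pi i)^{-m}|\leq7(4\pi)^{-m}.
\]
For $m\leq1$ these are immediate. For $m\geq2$ they follow from Euler's formula $b_m=-2\re(2\pi i)^{-m}\sum_{a\geq1}a^{-m}$ and the bound $\sum_{a\geq2}a^{-m}\leq3\cdot2^{-m}$. Inserting the three inequalities in turn gives the three claims.
\end{proof}

\subsection{The factors with $\ell\geq2$}
Let $a$ be one of $1-w+t$, $1-w$ and $t$. Then $\|a\|\leq3$, and Lemma~\ref{lem:bernoulli} applies to $a$. It also applies to $X_\ell$ for $\ell\geq2$, since $\|X_\ell\|\leq2$.

\begin{lem}\label{lem:Lambda}
With $R=K^{-1/2}$, we have $\sum_{k=2}^{K+1}\|\Lambda_k(a)\|R^k\leq40R^2$.
\end{lem}

\begin{proof}
The seminorm $\|\sum q_kv^k\|_R=\sum_{k\leq K+1}\|q_k\|R^k$ is submultiplicative, and $\|u\|_R=R<0.0224$. We have
\[
\|\Delta_2-1\|_R=R\qquad\mbox{and}\qquad\|\Delta_\ell-1\|_R\leq\frac{R^{\lceil\ell/2\rceil}}{1-R}.
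\]
Hence $\|\Delta_\ell^{-1}\|_R\leq1.03$ and $\sum_{\ell\geq3}\|\Delta_\ell-1\|_R\leq2.1R^2$.

The linear terms of $a\log(1-u)$ and $X_2\log\Delta_2$ make up $\Lambda_1v$. The rest of the logarithms in \eqref{eq:Lambda} has seminorm at most
\[
(3+2)\cdot0.52R^2+2\cdot1.03\,(2.1+1.03)R^2<10R^2.
\]
In the double sum, write $j$ for the index $r$. Only terms with $j\ell\leq K+1$ matter, and for these $j\ell R^\ell\leq(K+1)/K$. Using $(j-1)!\leq(j/2)^{j-1}$ and Lemma~\ref{lem:bernoulli}, we bound such a term by
\[
6.4\,(j-1)!\,(1.03\,\ell R^\ell)^j\leq6.4\cdot1.03\,\ell R^\ell\cdot0.52^{j-1}.
\]
Since $\sum_{\ell\geq2}\ell R^\ell\leq2.07R^2$, these add up to less than $29R^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:expansion}}
The coefficients of the exponential of a factorially divergent series are governed by terms with a single large index. This principle is classical \cite{Bender,Borinsky}, and it also underlies \cite{CLPW,PW}. We need an explicit form in which the additive error is exponentially small.

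We drop the superscript $*$. Put $J=\lfloor(K+1)/2\rfloor$ and $\rho=20/K$, so that $\rho\leq0.01$ and $\rho\leq R$.

\subsubsection{Indices up to $J$}
We first claim that $\sum_{k=2}^J\|d_k(a)\|\rho^k\leq7\rho^2$. For $k\leq100$, the numbers $(k-1)!\rho^{k-2}$ decrease. By the first bound of Lemma~\ref{lem:bernoulli}, these indices contribute at most
\[
6.4\,(1+0.02+97\cdot0.0006)\rho^2<6.95\rho^2.
\]
For $100<k\leq J$ we have $k\rho/(4\pi)<0.8$. The second bound and $(k-1)!\leq(k/2)^{k-1}$ give $\|d_k(a)\|\rho^k\leq2400\,k\,0.8^{k-2}\rho^2$. These terms add up to less than $0.001\rho^2$, which proves the claim.

With Lemma~\ref{lem:Lambda}, we get $\sum_{k=2}^J\|D_k\|\rho^k\leq100\rho^2$. Recall that $\|D_1\|\leq8$. Define
\[
\sum_jU_jv^j:=\exp\sum_{k\leq J}D_kv^k.
\]
Then $U_0=1$, $U_1=D_1$, and
\begin{equation}\label{eq:U}
\sum_{j\geq2}\|U_j\|\rho^j\leq100\rho^2+e^{9\rho}-1-9\rho\leq150\rho^2.
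\end{equation}
In particular, $\|U_j\|\leq\rho^{-j}$ for all $j$.

\subsubsection{Indices above $J$}
Let $J<m\leq K+1$, so that $m>K/2\geq1000$. From $m!\geq(m/e)^m$ we get
\[
R^{-m}/\sfs_m\leq2\pi m\,(2\pi e\sqrt K/m)^m\leq2\pi m\cdot0.77^m.
\]
Lemmas~\ref{lem:bernoulli} and~\ref{lem:Lambda} therefore give
\begin{equation}\label{eq:high}
\|D_m/\sfs_m-2\re(i^{m+1}I)\|\leq e^{-250}.
\end{equation}

\subsubsection{Conclusion}
Let $K-3\leq k\leq K+1$. Since $2(J+1)>k$, at most one index above $J$ can occur in a term of $A_k$. Hence
\[
\frac{A_k}{\sfs_k}=\frac{U_k}{\sfs_k}+\sum_{j=0}^{k-J-1}\omega_{k,j}U_j\frac{D_{k-j}}{\sfs_{k-j}},
\qquad\omega_{k,j}:=\frac{\sfs_{k-j}}{\sfs_k}=\prod_{l=1}^j\frac{2\pi}{k-l}.
\]
In this range each factor $2\pi/(k-l)$ is at most $4\pi/K<0.63\rho$. So $\omega_{k,j}\|U_j\|\leq0.63^j$. Define
\[
Q_k:=\sum_{j=0}^{500}i^{-j}\omega_{k,j}U_j.
\]
This has degree at most $1000$ in $\xi$.

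Three terms contribute to the difference in (a). The first is
\[
\|U_k\|/\sfs_k\leq\rho^{-k}/\sfs_k\leq2\pi k\cdot0.86^k<e^{-280}.
\]
The errors from \eqref{eq:high} add up to at most $3e^{-250}$. Since $\|I\|\leq e^{4\pi}$, the terms with $j>500$ add up to at most $2e^{4\pi}\sum_{j>500}0.63^j<e^{-215}$. This proves (a).

The numbers $\omega_{k,j}\rho^{-j}$ decrease with $j$, and $\omega_{k,2}\leq10^{-5}$. So \eqref{eq:U} gives (b).

Next, $\omega_{K+1,j}=(1-j/K)\omega_{K,j}$, and $j\omega_{K,j}\rho^{-j}$ decreases for $j\geq2$. Hence
\[
\|Q_{K+1}-Q_K\|\leq(8\delta+2\cdot0.0015)/K<1.5\cdot10^{-5},
\]
which is (c). Finally, (d) holds because $D^+_k$ and $D^\times_k$ agree at $t=0$.\hfill\qed

\subsection{Proof of Lemma~\ref{lem:V}}
Put $\theta_j=1-m/j$ and $x_j=y/j$. Then $\|x_j\|=2/j$, $c_m=\prod\theta_j$, and
\[
V_m=\prod_j\bigl(\theta_j\,(1+x_j)e^{-x_j}+(1-\theta_j)\,x_je^{-x_j}\bigr).
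\]
Suppose $m\leq K-1$, so that all $\theta_j$ lie in $[0,1]$. Expanding writes $V_m$ as a convex combination of products. We have
\[
\|(1+x_j)e^{-x_j}-1\|\leq0.501\|x_j\|^2\qquad\mbox{and}\qquad\sum_j\|x_j\|^2\leq\frac4{K-2}.
\]
So any product of factors $(1+x_j)e^{-x_j}$ is within $0.00101$ of $1$. A product containing a factor $x_je^{-x_j}$ has constant term zero and norm at most $0.001002\cdot1.00101$. Thus every product is within $0.0011$ of its constant term, and so is $V_m$.

For $m\leq2K+2$, the $j$th factor $(\theta_j+x_j)e^{-x_j}$ has norm at most $\max\{1,|\theta_j|\}e^{4/j}$. Here $|\theta_j|\leq1$ for $j\geq K+1$, and $|\theta_j|\leq1.003$ for the two smaller values of $j$. This gives the last bound.\hfill\qed

\subsection{Proof of Lemma~\ref{lem:S}}
Write $E_{10}(x)=\sum_{j\leq10}x^j/j!$, so that $S=E_{10}(r)+E_{10}(L)$. The function
\[
rE_{10}(r)/\Theta=\sum_{j=0}^{10}\frac{10!}{j!}r^{j-9}
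\]
is convex in $r>0$. At $r=6.28$, $7.4$ and $34$, its values are less than $121$, $78$ and $48$, respectively. If $L\geq4$, then $r>7.4$ and $rS\leq2rE_{10}(r)\leq156\,\Theta$. If $L\leq4$, then $rS\leq121\,\Theta+7.5e^4\leq137\,\Theta$.\hfill\qed

\subsection{Proof of Proposition~\ref{prop:G}}
Recall that $G=E_{10}(\zeta)-E_{10}(L)$, and note that $e^\zeta=e^L$.

\subsubsection{Case A: $0\leq L\leq6$}
Put $m(\sigma)=(1-\sigma)^{10}e^{L\sigma}$. Taylor's formula with integral remainder gives
\[
-10!\,G=\zeta^{11}\int_0^1m(\sigma)e^{2\pi i\sigma}d\sigma-L^{11}\int_0^1m(\sigma)\,d\sigma.
\]
We have $(L/r)^{11}\leq0.018$ and $m(\sigma)\leq e^{-4\sigma}$. Hence
\[
\frac{|G|}{r\Theta}\geq\int_0^1m(\sigma)\cos(2\pi\sigma-\pi/4)\,d\sigma-0.0045.
\]
For $L=0$, direct evaluation gives $G=-6.438\ldots+11.899\ldots i$ and $2\pi\Theta=166.04\ldots$. By the first display, the last integral is then $(\im G-\re G)/(2\sqrt2\,\pi\Theta)>0.078$.

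The cosine is nonnegative on $[0,3/8]$, and $m$ increases with $L$. So passing from $0$ to $L$ lowers the integral by at most $\int_{3/8}^1m$. On $[3/8,1)$ we have $m'/m\leq-10$, so this loss is at most $m(3/8)/10<0.0087$. Therefore
\[
|G|/\Theta\geq2\pi\,(0.078-0.0087-0.0045)>0.4.
\]

\subsubsection{Case B: $6\leq L\leq33$}
We integrate $(e^{-x}E_{10}(x))'=-e^{-x}x^{10}/10!$ from $L$ to $\zeta$. This gives
\[
\frac{|G|}\Theta=\Bigl|\int_0^{2\pi}m(\sigma)e^{i\varphi(\sigma)}d\sigma\Bigr|,\qquad
m(\sigma)=\Bigl(\frac{L^2+\sigma^2}{r^2}\Bigr)^5,\qquad
\varphi(\sigma)=\sigma-10\arctan\frac\sigma L.
\]
Both $m$ and $\varphi$ increase with $L$. Also $\varphi'=1-10L/(L^2+\sigma^2)$, so $\varphi$ is convex in $\sigma$.

Suppose $L\leq14$. Comparison with $L=6$ shows that
\[
\int_0^{2\pi}m\,d\sigma\geq\int_0^{2\pi}\frac{\sigma m}{2\pi}\,d\sigma=\frac{r^2}{24\pi}\bigl(1-(L/r)^{12}\bigr)>0.98.
\]
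Since $\varphi$ is convex and $\varphi(0)=0$, the length of its range is the larger of $-\min\varphi$ and $\int\max\{\varphi',0\}$. The first is at most its value for $L=6$, which is $10\arctan(\sqrt{24}/6)-\sqrt{24}<1.95$. The second can exceed the first only if $\varphi(2\pi)>0$, which forces $L>8$. There $\varphi'$ increases with $L$. So the second is at most its value for $L=14$, which is $2\pi-10\arctan(\pi/7)<2.1$. Hence
\[
|G|/\Theta\geq0.98\cos(1.05)>0.48.
\]

Suppose $14\leq L\leq33$. Then $0\leq\varphi'\leq0.71$ and $0.39\leq m\leq1$. It follows that $\cos(\varphi(\sigma)-\varphi(\pi))\geq\cos(0.71(\sigma-\pi))$. Separating the intervals where the last cosine is positive and negative, we find
\[
\frac{|G|}\Theta\geq\int_0^{2\pi}m(\sigma)\cos(0.71(\sigma-\pi))\,d\sigma\geq\frac2{0.71}\bigl(0.39-1+\sin(0.71\pi)\bigr)>0.5.
\]
This completes the proof.\hfill\qed

\begin{thebibliography}{CLPW2}

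\bibitem[AC]{AC} E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES \textbf{88} (1998), 97--127.

\bibitem[BCPS]{BCPS} J.~Bergstr\"om, S.~Canning, D.~Petersen and J.~Schmitt, \emph{Motivic Euler characteristics of moduli spaces of curves}, arXiv:2610.09694.

\bibitem[Be]{Bender} E.~A.~Bender, \emph{An asymptotic expansion for the coefficients of some formal power series}, J. London Math. Soc. (2) \textbf{9} (1975), 451--458.

\bibitem[BFP]{BFP} J.~Bergstr\"om, C.~Faber and S.~Payne, \emph{Polynomial point counts and odd cohomology vanishing on moduli spaces of stable curves}, Ann. of Math. (2) \textbf{199} (2024), 1323--1365.

\bibitem[Bo]{Borinsky} M.~Borinsky, \emph{Generating asymptotics for factorially divergent sequences}, Electron. J. Combin. \textbf{25} (2018), Paper 4.1.

\bibitem[CLP]{CLP} S.~Canning, H.~Larson and S.~Payne, \emph{The eleventh cohomology group of $\Mb_{g,n}$}, Forum Math. Sigma \textbf{11} (2023), e62.

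\bibitem[CLPW1]{CLPW} S.~Canning, H.~Larson, S.~Payne and T.~Willwacher, \emph{Moduli spaces of curves with polynomial point counts}, arXiv:2410.19913.

\bibitem[CLPW2]{CLPW2} S.~Canning, H.~Larson, S.~Payne and T.~Willwacher, \emph{The motivic structures $\LL\Sk_{12}$ and $\Sk_{16}$ in the cohomology of moduli spaces of curves}, arXiv:2411.12652.

\bibitem[FH]{FH} C.~Fuchs and S.~Heintze, \emph{On the growth of linear recurrences in function fields}, Bull. Aust. Math. Soc. \textbf{104} (2021), 11--20; arXiv:2006.11074.

\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. (2) \textbf{139} (1994), 183--225.

\bibitem[GK]{GK} E.~Getzler and M.~Kapranov, \emph{Modular operads}, Compositio Math. \textbf{110} (1998), 65--126.

\bibitem[PW1]{PW2} S.~Payne and T.~Willwacher, \emph{The weight two compactly supported Euler characteristic of moduli spaces of curves}, arXiv:2112.13155.

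\bibitem[PW2]{PW11} S.~Payne and T.~Willwacher, \emph{Weight 11 compactly supported cohomology of moduli spaces of curves}, arXiv:2302.04204.

\bibitem[PW3]{PW} S.~Payne and T.~Willwacher, \emph{Polynomial point counts for moduli spaces of curves with marked points}, arXiv:2609.06264.

\bibitem[Se]{Serre} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem[ST]{STT} P.~A.~Songhafouo Tsopm\'en\'e and V.~Turchin, \emph{Euler characteristics for spaces of string links and the modular envelope of $\mathcal L_\infty$}, Homology Homotopy Appl. \textbf{20} (2018), 115--144.

\bibitem[Sw]{SD} H.~P.~F.~Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973, 1--55.

\end{thebibliography}

\end{document}
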